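\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\om{\omega}
\def\tD{\widetilde D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf No percolation at the critical radius\\ for Ginibre eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Boolean model on the infinite Ginibre ensemble has no infinite cluster at its critical radius. The critical one-arm probability lies between two power laws, and the percolation probability is a continuous function of the radius. The main step is a Russo--Seymour--Welsh theorem for the vacant set, which holds although the process is negatively associated and is neither insertion nor deletion tolerant.
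\end{abstract}

\section{Introduction}

Let $\G$ be the infinite Ginibre ensemble, and centre an open disk of radius $r$ at each of its points. The union of the disks is the \emph{occupied} set, and its complement is the \emph{vacant} set. Let $\theta(r)$ be the probability that the origin lies in an unbounded occupied component, also called an infinite cluster.

B{\l}aszczyszyn and Yogeshwaran \cite{BY} showed that the critical radius $r_c=\inf\{r:\theta(r)>0\}$ is positive and finite. Ghosh, Krishnapur and Peres \cite{GKP} showed that the infinite cluster is unique for $r>r_c$, and proved both statements for the zeroes of the Gaussian analytic function. These results leave open what happens at $r_c$, and in particular whether the transition is continuous. We answer this for the Ginibre ensemble. Write $S_n=[-n,n]^2$.

\begin{theorem}\label{main}
In the Boolean model on the Ginibre ensemble with radius $r_c$, a.s.\ there is no infinite cluster. More precisely, there are $a,c,C>0$ such that, at this radius and for all $n\ge2$,
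\[
c\,n^{-1}\le \P[\text{an occupied path joins } S_1 \text{ to } \partial S_n]\le C\,n^{-a}.
\]
The function $\theta$ is continuous on $(0,\infty)$, and $\theta(r)\le C(r-r_c)^{a/(a+2)}$ for $r\ge r_c$.
\end{theorem}

This comes from a dichotomy for the vacant set, in which the critical radius falls on the non-percolating side.

\begin{theorem}\label{rsw}
(i) Let $r\le r_c$ and $\rho\ge3$. The probability that a vacant path crosses $[0,\rho n]\times[0,n]$ from left to right stays bounded away from $0$ as $n\to\infty$. For $r=r_c$ it also stays bounded away from $1$.

(ii) Let $r>r_c$. The probability that a vacant path joins $S_1$ to $\partial S_n$ decays exponentially in $n$.
\end{theorem}

Estimates like (i) go back to Russo \cite{Ru} and Seymour and Welsh \cite{SW}. For the Poisson Boolean model they are due to Roy \cite{Ro}, Alexander \cite{Al}, and Ahlberg, Tassion and Teixeira \cite{ATT}. These works, and the general theorem of K\"ohler-Schindler and Tassion \cite{KT}, join crossings by means of the FKG inequality. A general planar criterion for the absence of critical percolation is given in \cite{Ba}. Without FKG, Muirhead, Rivera and Vanneuville \cite{MRV} located the critical level of a class of Gaussian fields, but their method raises the parameter slightly and does not decide the critical case.

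The Ginibre ensemble presents two obstacles. It is negatively associated, so the correlation inequality has the wrong sign. It is also rigid: the points outside a disk determine the number of points inside \cite{GP}, so a blocking point cannot just be deleted. The tolerance statement of \cite{GP}, on which \cite{GKP} relies, is qualitative. At $r_c$ we need constants that are uniform over all scales, even if the places where paths meet are atypical.

Our substitute for FKG is a gluing theorem (Theorem \ref{glue}). It says that if vacant paths of an \emph{independent copy} of $\G$ have a fair chance to hit the lowest vacant crossing of $\G$, then the corresponding connection has a fair chance to occur in $\G$ itself. The proof has three ingredients.
\begin{itemize}
\item Whatever the configuration outside a domain, decreasing events inside it lose only an amount controlled by pivotal places near the boundary (Proposition \ref{compare}).
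\item The three circles theorem, applied to a complex displacement of the points, gives a form of deletion tolerance that is compatible with rigidity (Proposition \ref{shell}).
\item A bound on separators in graphs limits the number of places at which a local modification can have been made (Proposition \ref{count}).
\end{itemize}
The first is in the spirit of the incompressibility bounds of Lieb, Rougerie and Yngvason \cite{LRY}. Conditioning on a lowest crossing and reflecting paths are ideas from \cite{Ru,SW}. For gluing by local modification and counting preimages, see \cite{DST}.

Section \ref{model} recalls the model and Section \ref{cond} contains the two analytic estimates. Section \ref{gluing} proves the gluing theorem, Section \ref{cross} builds long crossings, and Section \ref{crit} proves the theorems above. We do not prove a lower bound for long \emph{occupied} crossings at $r_c$, and we do not treat Gaussian zeroes.

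\subsection{The Boolean model: conventions}

In Sections \ref{model}--\ref{cross} we rescale the plane so that the disks have radius $1$. The intensity is then $\la/\pi$ with $\la=r^2$, and constants $c,C$ may depend on $\la$.

A \emph{cell} is a closed unit square of the grid $\Z^2$. For a cell $q$ we put $q^{(s)}=q+[-s,s]^2$. An event is \emph{local} if it is determined by the points in a bounded set, so that it can be studied on finite configurations. All the planar sets in our geometric arguments are semialgebraic, so connected sets are path connected. Almost surely the bounding circles are in \emph{general position}: they have no tangencies or triple points, among themselves or with any fixed finite family of segments.

\section{The Model}\label{model}

\subsection{The Ginibre ensemble}

The ensemble $\G_N$ consists of $N$ points with joint density
\[
p_N(z_1,\dots,z_N)\ \propto\ \prod_{i<j}|z_i-z_j|^2\prod_i e^{-\la|z_i|^2}.
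\]
It is determinantal, and its kernel $K_N$ is the projection of $L^2(\C)$ onto the span of $z^je^{-\la|z|^2/2}$, $j<N$. The limit $\G$ has the projection kernel
\[
K(z,w)=\tfrac{\la}{\pi}\,e^{\la(z\bar w-|z|^2/2-|w|^2/2)},\qquad |K(z,w)|=\tfrac{\la}{\pi}\,e^{-\la|z-w|^2/2}.
\]
The law of $\G$ is invariant under all isometries of the plane. See \cite{HKPV} for these facts.

For a locally trace class operator $0\le L\le 1$, let $\P_L$ be the determinantal law with kernel $L$. We use two general results \cite{Ly,Go,Gh}. If $L\le L'$, then $\P_{L'}$ stochastically dominates $\P_L$. Also, $\P_L$ is negatively associated: if the events $E_j$ are determined by disjoint sets and are all increasing, or all decreasing, then $\P_L[\bigcap E_j]\le\prod\P_L[E_j]$.

\subsection{Perturbing the kernel}

A cell is \emph{pivotal} for an event in a configuration if changing the points in that cell can change whether the event occurs.

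\begin{proposition}\label{deriv}
Let $W$ be bounded, let $0\le L\le1$ be trace class on $L^2(W)$, and let $E$ be an event. The derivative of $\P_L[E]$ with respect to $L$ has the form $H\mapsto-\tr(TH)$, where $T$ is self-adjoint and $\|T\|\le1$. If $E$ is decreasing, then $T\ge0$, and
\[
\langle Tv,v\rangle\le\|v\|^2\,\P_L[q\text{ is pivotal for }E]\qquad\text{for $v$ supported in a cell }q.
\]
\end{proposition}

\begin{proof}
By inclusion--exclusion,
\[
\P_L[E]=\sum_m\frac1{m!}\int_{W^m} f_m(x)\det[L(x_i,x_j)]\,dx,
\]
where $f_m$ depends only on $E$ and $|f_m|\le2^m$. The $m$-th term is at most $(2\|L\|_1)^m/m!$ in modulus. So the sum is an entire function of $L$ in trace norm, and its derivative has the stated form with $T$ bounded.

Let $v$ be a unit vector. The determinant is affine in the direction $vv^*$, with slope
\[
-\det\begin{pmatrix}L(x_i,x_j)&v(x_i)\\ \overline{v(x_j)}&0\end{pmatrix}.
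\]
By row and column operations, the slope does not change if $L$ is replaced by $L_0=(1-vv^*)L(1-vv^*)$. Both $L_0$ and $L_1=L_0+vv^*$ lie between $0$ and $1$. Hence
\[
\langle Tv,v\rangle=\P_{L_0}[E]-\P_{L_1}[E].
\]
This gives $\|T\|\le1$, and $T\ge0$ when $E$ is decreasing. If $v$ is supported in $q$, then $L$, $L_0$ and $L_1$ give the same law outside $q$, which proves the last claim.
\end{proof}

Integrating along a segment gives $|\P_L[E]-\P_{L'}[E]|\le\|L-L'\|_1$. We record two consequences. First, $\G_N\to\G$ in total variation on bounded sets. Second, writing $K_w=K(\cdot,w)$, we have
\[
\|\one_WK\one_{W'}\|_1\le\int\|\one_WK_w\|\,\|\one_{W'}K_w\|\,dw.
\]
So events determined by subsets of $S_{Cn}$ at distance at least $cn$ are independent up to an error that tends to $0$ as $n\to\infty$.

\section{Spatial conditioning}\label{cond}

Let $U$ be bounded and open, and put $d(z)=\dist(z,U^c)$. Condition $\G_N$ on its points $y_l$ outside $U$. The points in $U$ then form a determinantal process. Its kernel $K'$ is the projection of $L^2(U)$ onto the span of finitely many functions $z^j\prod_l(z-y_l)\,e^{-\la|z|^2/2}$. For $z\in U$ define
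\[
J(z,w)=\frac{K(z,w)\,\one\{|w-z|<d(z)\}}{1-e^{-\la d(z)^2}}.
\]
By the mean value property, $Jf=f$ on $U$ whenever $fe^{\la|z|^2/2}$ is holomorphic in $U$. In particular
\[
K'(z,z)\le\|J(z,\cdot)\|_2^2=\frac{\la}{\pi(1-e^{-\la d(z)^2})}.
\]
Let $Y$ count the points in a set $W\subset\{d\ge1\}$. Since $\det(1+H)\le e^{\tr H}$ for $H\ge0$,
\begin{equation}\label{moment}
\E[\,b^{Y}\mid\G_N\setminus U\,]\le e^{Cb|W|}\qquad(b\ge1).
\end{equation}

\subsection{A comparison for decreasing events}

\begin{proposition}\label{compare}
Let $W$ be a finite union of cells $q$ with $d_q:=\dist(q,U^c)\ge1$. Let $\xi$ be a random variable independent of $\G$. Let $E$ be determined by $\xi$ and the points in $W$, and be decreasing in the points. Suppose that for every configuration $\om$,
\[
\sum_{q\subset W} e^{-\la d_q^2/2}\ \P^{\xi}[q\text{ is pivotal for $E$ in }\om]\le\eps .
\]
Then $\P[F\cap E]\ge\P[F]\,(\P[E]-C\eps)$ for every local event $F$ determined by the points outside $U$.
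\end{proposition}

\begin{proof}
By letting $N\to\infty$, it suffices to show that $\P_{K'}[E]\ge\P_K[E]-C\eps$ for every $K'$ as above. Regard $J$ as an operator from $L^2(\C)$ to $L^2(W)$. Then $JK'=\one_WK'$ and $JK=\one_WK$. With $\Delta=J(1-K)=J-\one_WK$ we get
\begin{equation}\label{op}
\one_WK'\one_W=JK'J^*\le JJ^*=\one_WK\one_W+\Delta\Delta^* .
\end{equation}
The definition of $J$ gives $|\Delta(z,w)|\le Ce^{-\la d(z)^2/4}e^{-\la|z-w|^2/4}$.

Apply Proposition \ref{deriv} to $L_t=\one_W((1-t)K+tK')\one_W$ and average over $\xi$. This gives operators $T_t\ge0$ and pivotal probabilities $\pi_q(t)$. By \eqref{op}, and the triangle inequality for the seminorm $\langle T_tv,v\rangle^{1/2}$,
\begin{align*}
-\frac{d}{dt}\P_{L_t}[E]\le\tr(T_t\Delta\Delta^*)
&\le\int_\C\Big(\sum_q\|\one_q\Delta(\cdot,w)\|\,\pi_q(t)^{1/2}\Big)^2dw\\
&\le C\sum_qe^{-\la d_q^2/2}\pi_q(t)\le C\eps .
\end{align*}
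The second line uses Cauchy--Schwarz with the weights $e^{-\la\dist(w,q)^2/4}$. Integrate over $t\in[0,1]$.
\end{proof}

\subsection{Emptying a shell}

Let $B=q^{(R)}$ with $R\ge20$. Its \emph{shell} is $q^{(R)}\setminus\operatorname{int}q^{(R-2)}$ and its \emph{ring} is $\partial q^{(R-1)}$. If the shell contains no points, then the ring is vacant.

\begin{proposition}\label{shell}
Let $B$ be a union of squares $q_e^{(R_e)}$ with $R_e\ge20$, at mutual distances at least $100$, and let $R=\sum_eR_e$. Let $A$ be the union of their shells, and let $Y$ be the number of points within distance $30$ of $A$. Let $F\subset F'$ be local events, determined by the points outside $B$ and outside $\bigcup_eq_e^{(R_e+40)}$ respectively. Then for every $b\ge1$,
\[
\P[F]\le e^{C(b)R}\ \E\big[b^{-Y};\,F,\ \G\cap A=\emptyset\big]^{1/4}\ \P[F']^{3/4}.
\]
\end{proposition}

\begin{proof}
It suffices to prove this for $\G_N$ with a constant independent of $N$. For $x\in A$ choose $u(x)\in\{\pm1\pm i\}$ so that both of its coordinates point towards the centre of the square containing $x$. If $|\zeta-4|=1$, then $x+\zeta u(x)\in B\setminus A$. If $|\zeta-4|=16$, then $|\zeta u(x)|<30$. For $\zeta\in\C$ and $m\le N$ define
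\[
\varphi_m(\zeta)=\binom Nm\int_{A^m}\int_{(A^c)^{N-m}}\one_F(y)\;p_N\big(x_1+\zeta u(x_1),\dots,x_m+\zeta u(x_m),y\big)\,dy\,dx .
\]
Then $\sum_m\varphi_m(0)=\P[F]$. The map $x\mapsto x+\zeta u(x)$ is a piecewise translation and is at most four-to-one. With $F_0=F\cap\{A\text{ is empty}\}$, a change of variables gives
\[
\varphi_m(\zeta)\le4^m\,\E\big[\tbinom Ym;F_0\big]\ \text{ if }|\zeta-4|=1,\qquad
\varphi_m(\zeta)\le4^m\,\E\big[\tbinom Ym;F'\big]\ \text{ if }|\zeta-4|=16 .
\]
We have $|x+\zeta u|^2=|x|^2+2\operatorname{Re}(\zeta u\bar x)+2|\zeta|^2$. Therefore $e^{2\la m|\zeta|^2}\varphi_m(\zeta)$ is the squared norm of an entire function of $\zeta$ with values in an $L^2$ space. Hadamard's three circles theorem, with centre $4$ and radii $1,4,16$, yields
\[
\varphi_m(0)\le C_1^m\ \E\big[\tbinom Ym;F_0\big]^{1/2}\,\E\big[\tbinom Ym;F'\big]^{1/2}.
\]
Put $C_2=1+C_1$, sum over $m$, and apply Cauchy--Schwarz twice:
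\[
\P[F]\le\E[C_2^Y;F_0]^{1/2}\,\E[C_2^Y;F']^{1/2}\le\E[b^{-Y};F_0]^{1/4}\ \E[(bC_2^2)^Y;F']^{3/4}.
\]
By \eqref{moment}, the last expectation is at most $e^{C(b)R}\,\P[F']$.
\end{proof}

\section{Gluing vacant paths}\label{gluing}

\subsection{Walls and connectors}

\begin{definition}
A \emph{wall} is an isometric image of the following data: a rectangle $Q=[0,w]\times[a_-,a_+]$, and levels $a_-\le f\le j_-<j_+\le a_+$. The level $f$ is the \emph{floor}.
\begin{itemize}
\item The two \emph{gates} are the parts of the vertical sides between heights $j_-$ and $j_+$.
\item The \emph{rim} consists of the bottom side and the vertical sides up to height $j_+$.
\item The \emph{base} consists of $Q\cap\{y\le f\}$ and the vertical sides up to height $j_-$.
\end{itemize}
Given a configuration, a \emph{piece} is a component of the occupied part of $Q$. Let $\cC$ be the closure of the union of the base and the pieces that meet it. The wall is \emph{open} if a vacant path in $Q\cap\{y\ge f\}$ joins the gates.
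\end{definition}

In general position, an open wall has a lowest such path $\Gamma$, which runs along the upper boundary of $\cC$. Thus $\Gamma\subset\cC$, and every path in $Q$ from a point of $\partial Q$ off the rim to $\cC$ meets $\Gamma$.

\begin{definition}
A \emph{scheme} of size $(M,n)$ consists of at most $M$ walls $Q_i$ and at most $M$ compact sets $D_k$, called \emph{connectors}, all contained in $S_{Mn}$. Each connector has two formal \emph{ends}. To each end $e$ of $D_k$ is assigned either a wall $Q_{i(e)}$ or a compact set $V_e\subset D_k$. The two ends of a connector are not assigned the same wall. The following pairs must be at distance at least $n/M$: two walls; two connectors; a connector and a rim; a set $V_e$ and a wall; a connector and a wall not assigned to it.
\end{definition}

The \emph{target} of an end $e$ is $\cC_{i(e)}$ or $V_e$, respectively. A set is \emph{anchored} at $e$ if it meets both gates of $Q_{i(e)}$, or meets $V_e$, respectively. Write $W^+$ for the closed $\sqrt n$-neighbourhood of $W$, and put
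\[
\tD_k=D_k^+\ \cup\bigcup_{Q_i\text{ assigned to }D_k}\Big(Q_i\cup\big(Q_i^+\cap\textstyle\bigcup_lD_l^+\big)\Big).
\]
Let $\cR$ be the event that every $\tD_k$ contains a connected vacant set anchored at both ends of $D_k$.

\begin{theorem}\label{glue}
Let $\G'$ be an independent copy of $\G$. Suppose that, with probability at least $c_0>0$, all walls are open for $\G$ and every $D_k$ contains a path that is vacant for $\G'$ and joins its two targets, the targets being defined by $\G$. Then $\P[\cR]\ge c$ for $n\ge n_0$, where $c>0$ and $n_0$ depend only on $c_0$, $M$ and $\la$.
\end{theorem}

In the rest of this section $n$ is large and constants may depend on $M$. If $Q_i$ is assigned to $D_k$, then $\tD_k\setminus Q_i$ stays away from the rim of $Q_i$. So if this wall is open,
\begin{equation}\label{wall}
\text{every path in $\tD_k$ from outside $Q_i$ to $\cC_i$ meets $\Gamma_i$.}
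\end{equation}

\subsection{Counting near contacts}

For a cell $q$, let $s_i(q)$ be the least integer $s\ge0$ such that $q^{(s)}$ meets $\cC_i$.

\begin{definition}
A \emph{plan} $\alpha$ is a set $I$ of ends assigned to walls, together with, for each $e\in I$, a cell $q_e$ meeting the connector of $e$ and an integer $0\le s_e\le\sqrt n/100$. The plan is \emph{valid} for a configuration if:
\begin{itemize}
\item all walls are open, and $s_{i(e)}(q_e)=s_e$ for $e\in I$;
\item for every $k$, the vacant part of $\tD_k$ has a component which, for each end $e$ of $D_k$, meets $q_e$ if $e\in I$ and is anchored at $e$ if $e\notin I$.
\end{itemize}
A valid plan is \emph{minimal} if no restriction of it to a proper subset of $I$ is valid.
\end{definition}

If the empty plan is valid, then $\cR$ occurs. Suppose that $\alpha$ is minimal and $e\in I$, and let $X$ be the component above for the connector of $e$. Then $X$ is not anchored at $e$, so it misses $\Gamma_{i(e)}$. Prolong a path in $X$ from the other end to $q_e$ by a segment to $\cC_{i(e)}\cap q_e^{(s_e)}$. By \eqref{wall},
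\begin{equation}\label{meets}
\Gamma_{i(e)}\text{ meets }q_e^{(s_e)} .
\end{equation}

Fix $I\ne\emptyset$, the numbers $(s_e)$, and integers $R_e$ with $s_e+20\le R_e\le\sqrt n/10$. Put $R=\sum_eR_e$. A plan is now specified by its cells. Define
\[
B(\alpha)=\bigcup_{e}q_e^{(R_e)},\qquad Z_e(\alpha)=q_e^{(R_e+2)},\qquad Z(\alpha)=\bigcup_eZ_e(\alpha).
\]
Let $A(\alpha)$ and $Y_\alpha$ be as in Proposition \ref{shell}, and let $O_e(\alpha)$ be the ring of $q_e^{(R_e)}$. Let $F_\alpha$ be the set of $\om$ for which $\alpha$ is minimal for some configuration $\om_\alpha$, in general position, that agrees with $\om$ outside $B(\alpha)$. This is a local event determined outside $B(\alpha)$. It is a projection of a Borel set, hence universally measurable.

We discard plans with $F_\alpha=\emptyset$. For the others, $Z_e(\alpha)$ lies within distance $\sqrt n$ of both the connector and the wall of $e$. Hence squares belonging to different ends are far apart, and all of them are far from the gates and the sets $V_e$. Also, each square is either contained in a given $\tD_k$ or disjoint from it.

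\begin{proposition}\label{count}
There are constants $b$ and $C$ such that for every configuration $\om$,
\[
\sum_\alpha b^{-Y_\alpha(\om)}\,\one\{\om\in F_\alpha,\ \om\cap A(\alpha)=\emptyset\}\le CR^{C}\,\one\{\om\in\cR\}.
\]
\end{proposition}

The difficulty is that emptying a shell can open passages that do not touch its ring, and these can move the lowest crossing or create a connection far away. We will use the following known consequence of the theory of important separators.

\begin{proposition}\label{anti}
Let $x,t_1,\dots,t_m$ be vertices of a finite graph. Suppose that for each $j$ one can delete at most $p$ vertices, other than $x$, so that the component of $x$ contains $t_j$ and no other $t_l$. Then $m\le(p+1)4^{p+1}$.
\end{proposition}

\begin{proof}
We use this result \cite{Ma,CLL}, \cite[Chapter 8]{Cy}. Given vertices $x,y$, there is a family of at most $4^p$ vertex sets of size at most $p$ separating $x$ from $y$, such that for any separating set of size at most $p$, the component of $x$ is contained in the component of $x$ for some member of the family.

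Add a new vertex $y$, and join it to each $t_j$ through a new vertex $u_j$. The $j$-th deleted set, together with $u_j$, separates $x$ from $y$. Any separating set that leaves $t_j$ on the side of $x$ contains $u_j$. So all the $u_j$ lie in a union of $4^{p+1}$ sets of size at most $p+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Fix $\om$ and an integer $y\ge0$. Let $\A$ be the set of plans with $\om\in F_\alpha$, $\om\cap A(\alpha)=\emptyset$ and $Y_\alpha\le y$. Choose $\om_\alpha$ for each $\alpha\in\A$, and write $\cC_i^\alpha,\Gamma_i^\alpha$ for the sets it defines. We use two observations repeatedly.
\begin{itemize}
\item[(a)] Outside the interior of $Z(\alpha)$, the vacant sets of $\om$ and $\om_\alpha$ coincide.
\item[(b)] The rings of $\alpha$ are $\om$-vacant, and outside them every $\om_\alpha$-vacant point is $\om$-vacant. So a connected $\om_\alpha$-vacant set can be \emph{rerouted} into a connected $\om$-vacant set, by replacing its part on or inside any ring with that whole ring.
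\end{itemize}
By (b) and \eqref{meets}, $\A\ne\emptyset$ implies $\om\in\cR$. It remains to show that $|\A|\le R^CC^{y+1}$. We pass to subfamilies in several steps.

\emph{Step 1: separating the squares.} Restrict each $q_e$ to one residue class modulo $(2R_e+6)\Z^2$. This loses a factor at most $R^C$. For each $e$, any two of the squares $Z_e(\alpha)$ are now equal or disjoint.

\emph{Step 2: making the walls agree.} Call a piece of $\om$ \emph{$\alpha$-attached} if it is contained in a piece of $\om_\alpha$ that meets the base. At most $y$ pieces of $\om$ have a closure meeting $\partial Z(\alpha)$. Colour each piece of $\om$ red independently with probability $1/2$. Keep $\alpha$ if, among those at most $y$ pieces, the red ones are exactly the $\alpha$-attached ones. Some colouring keeps at least a fraction $2^{-y}$ of the plans, and we fix it. The kept plans have the following property.
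\begin{itemize}
\item[($*$)] Let $e\in I$ be an end of $D_k$, let $i=i(e)$, and suppose $Z_e(\alpha)\neq Z_e(\beta)$. If a component $X$ of the $\om_\alpha$-vacant part of $\tD_k$ meets $O_e(\beta)$ and is not contained in $Q_i$, then $X$ is anchored at $e$.
\end{itemize}
To prove this, note that $X\supset O_e(\beta)$, and that $\Gamma_i^\beta$ meets this ring by \eqref{meets}. Follow $\Gamma^\beta_i$ from the ring towards each gate, with detours along the rings of $\beta$, and stop on reaching $Z(\alpha)$. By (a) and (b) we stay in $X$. If we reach both gates, we are done.

Otherwise we stop at a point $z\in X\cap\partial Z(\alpha)\cap\cC_i^\beta$. We claim that $z\in\cC^\alpha_i$, which is clear if $z$ is in the base. If it is not, then $z$ is in the closure of a piece of $\om_\beta$ meeting the base. Since $z$ is not interior to $Z(\beta)$, this piece overlaps, near $z$, a piece $P$ of $\om$ with $z\in\overline P$. The piece $P$ cannot cross the rings of $\alpha$ or $\beta$, so it is made of disks common to $\om$, $\om_\alpha$ and $\om_\beta$. In particular $P$ is $\beta$-attached. If $\overline P$ misses $Z(\beta)$, then $P$ is itself a piece of $\om_\beta$ and meets the base. If $\overline P$ meets $Z(\beta)$, then it meets $\partial Z(\beta)$, so $P$ is red. In both cases $P$ is $\alpha$-attached, which proves the claim. Now \eqref{wall} gives $X\supset\Gamma_i^\alpha$, and ($*$) follows.

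\emph{Step 3: finding a common source.} If $m'$ plans remain, then for some $e\in I$ the cell $q_e$ takes at least $(m')^{1/|I|}$ values. Fix this $e$, with connector $D_k$, and keep one plan for each value. Let $X_\alpha$ be the component of the $\om_\alpha$-vacant part of $\tD_k$ given by the validity of $\alpha$. It is not anchored at $e$, so ($*$) gives
\begin{equation}\label{miss}
X_\alpha\cap O_e(\beta)=\emptyset\qquad(\alpha\ne\beta).
\end{equation}
An \emph{arc} is a component of the $\om$-vacant part of $\partial Z(\alpha)\cap\tD_k$, for some remaining $\alpha$. Each plan has at most $p=2y+|I|$ arcs, and distinct arcs are disjoint. By (a), every arc is vacant for every $\om_\alpha$. So it is either contained in $X_\alpha$ or disjoint from it.

Fix one plan $\alpha_0$. We claim that $X_\beta$ contains an arc of $\alpha_0$ for every $\beta\ne\alpha_0$. If not, then $X_\beta$ misses $Z(\alpha_0)$, since its diameter is of order $n$. After rerouting it still misses $Z(\alpha_0)$, so it is $\om_{\alpha_0}$-vacant. At each end of $D_k$, the rerouted set either is anchored or contains the ring of $\beta$. By ($*$), its $\om_{\alpha_0}$-vacant component is anchored at both ends. This contradicts the minimality of $\alpha_0$.

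After discarding $\alpha_0$ and losing a factor $p$, we may therefore assume that one arc $x$ lies in every $X_\alpha$.

\emph{Step 4: separators.} Form a graph on the arcs, in which two arcs are adjacent if an $\om$-vacant path in $\tD_k$ joins them without meeting another arc. For each $\beta$, take a path in $X_\beta$ from outside $Z_e(\beta)$, stopped on reaching $O_e(\beta)$, and let $t_\beta$ be the last arc it visits. The part of the path after this visit is $\om_\alpha$-vacant for all $\alpha\ne\beta$. By \eqref{miss}, $t_\beta\subset X_\alpha$ holds exactly when $\alpha=\beta$.

Given $\alpha$, delete the arcs of $\alpha$ that are not in $X_\alpha$. Rerouting a path in $X_\alpha$ shows that $t_\alpha$ is still connected to $x$. On the other hand, every arc still connected to $x$ lies in $X_\alpha$. Indeed, suppose an undeleted arc is adjacent to an arc in $X_\alpha$. Either it is an arc of $\alpha$, and so lies in $X_\alpha$, or the joining path can be taken outside the interior of $Z(\alpha)$, and (a) applies. Proposition \ref{anti} now bounds the number of plans by $(p+1)4^{p+1}$.

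Altogether $|\A|\le R^C2^y\big(1+p(p+1)4^{p+1}\big)^{|I|}\le R^CC^{y+1}$.
\end{proof}

\begin{proposition}\label{plans}
There is a constant $C_*$, depending only on $M$ and $\la$, such that for all $I\ne\emptyset$ and $(s_e)$,
\[
\sum_{(q_e)}\P[\alpha\text{ is minimal}]\le\exp\Big(C_*\sum_{e\in I}(s_e+1)\Big)\,\P[\cR]^{1/4}.
\]
\end{proposition}

\begin{proof}
For $t\ge0$ use the radii $s_e+20+40t$, and let $R(t)$ be their sum. The corresponding events $F_{\alpha,t}$ increase with $t$. Put $a_t=\sum_\alpha\P[F_{\alpha,t}]$, so that the sum to be bounded is at most $a_0$. Let $t_*\ge1$ be the first $t$ for which some radius exceeds $\sqrt n/10$. For $t<t_*$, Proposition \ref{shell}, H\"older's inequality and Proposition \ref{count} give
\[
a_t\le e^{CR(t)}\,\P[\cR]^{1/4}\,a_{t+1}^{3/4}.
\]
Trivially $a_{t_*}\le(Cn^2)^{|I|}\le e^{R(t_*)}$. Iterating, and using $\P[\cR]\le1$ for $t\ge1$, we get
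\[
\log a_1\le C\sum_{t\ge1}(3/4)^{t-1}R(t)\le C'R(0).
\]
Insert this in the inequality for $t=0$.
\end{proof}

\subsection{Proof of Theorem \ref{glue}}

Let $\sigma$ be a large integer, to be chosen, and put
\[
g(s)=\min\{1,e^{-(C_*+1)(s-\sigma)}\}\,\one\{s\le\sqrt n/100\}.
\]
Take independent uniform variables $\xi_{e,q}$ on $[0,1]$. For an end $e$ assigned to a wall, call a cell $q$ \emph{lit} if it meets the connector of $e$ and $\xi_{e,q}\le g(s_{i(e)}(q))$. The \emph{enlarged target} of $e$ is the union of its lit cells. For the other ends it is $V_e$. Let $E_k$ be the event that a vacant path in $D_k$ joins the two enlarged targets, and let $E=\bigcap_kE_k$. Let $H$ be the event that all walls are open. We first show that
\begin{equation}\label{virtual}
\P[H\cap E]\ge c_0/2 .
\end{equation}

Let $F$ be the event that $H$ occurs and that, for each $i$, the cells meeting $\cC_i$ form a prescribed set. Let $U$ be a large open square from which $q^{(2)}$ has been removed for each prescribed cell $q$. Then $F$ is determined by the points outside $U$. It fixes the functions $s_i$, and for the moment we define $E$ using these fixed functions. Write $s(q)=\min_is_i(q)$, so that $d_q\ge s(q)-3$.

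The event $E$ is decreasing. A path realizing $E_k$ can be shortened so that only its endpoints lie in the enlarged targets. Hence $E$ depends only on cells with $s(q)\ge\sigma$ within distance $1$ of a connector.

We check the hypothesis of Proposition \ref{compare}. Cells with $s(q)>\sqrt n/100-1$ contribute $o(1)$. Any other pivotal cell is pivotal for some $E_k$, and is close to the wall of an end $e$ of $D_k$. Fix $\om$ and the enlarged target of the other end. List as $q_1,q_2,\dots$ the cells that can be reached from that target by vacant paths in $D_k$. Choose the order so that $q_j$ can be reached within $q_1\cup\dots\cup q_j$; this is possible by stopping a path when it first meets an unlisted cell.

Let $\tau$ be the first index with $q_\tau$ lit for $e$, or the length of the list if there is none. A pivotal cell close to this wall must touch one of $q_1,\dots,q_\tau$. Moreover,
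\[
\E^\xi\sum_{j\le\tau}g(s_{i(e)}(q_j))=\P^\xi[\text{some }q_j\text{ is lit}]\le1 .
\]
So the hypothesis holds with
\[
\eps=C\max_{s\ge\sigma}e^{-\la(s-3)^2/2+(C_*+1)(s+1-\sigma)}+o(1).
\]
Fix $\sigma$ so large that, for large $n$, Proposition \ref{compare} gives $\P[F\cap E]\ge\P[F](\P[E]-c_0/2)$. The part of a target inside its connector lies in the enlarged target. Hence the assumption of the theorem gives $\sum_F\P[F]\,\P[E]\ge c_0$. Summing over $F$ proves \eqref{virtual}.

On $H\cap E$ there is a valid plan whose cells are lit, and therefore a minimal one. If it is empty, then $\cR$ occurs. By Proposition \ref{plans},
\[
c_0/2\le\P[\cR]+\P[\cR]^{1/4}\sum_{I\ne\emptyset}\Big(\sum_{s\ge0}g(s)e^{C_*(s+1)}\Big)^{|I|}\le C(\sigma)\,\P[\cR]^{1/4}.
\]
This proves the theorem.\qed

\section{Crossing estimates for the vacant set}\label{cross}

Let $v(n)$ be the probability that a vacant path joins $S_n$ to $\partial S_{3n}$. In this section we fix $\delta>0$, and constants may depend on it.

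\subsection{One long rectangle}

\begin{proposition}\label{long}
If $n$ is large and $v(n)\ge\delta$, then for some $m\in[cn,Cn]$ a $20m\times m$ rectangle has a lengthwise vacant crossing with probability at least $c$.
\end{proposition}

\begin{proof}
Put $h=n/40$, $\ell=h/2$ and $\eta=h/8$.

\emph{Step 1: a path between narrow gates.} With probability at least $\delta$, the square $S_{3n}$ contains a vacant path of diameter $d\in[2n,9n]$. Take two points realizing the diameter, and use the line through them as the horizontal axis. The path lies in the closed disks of radius $d$ about both points. So, at horizontal distance at most a small constant times $n$ from either point, it is within $h/8$ of the axis. Locate the two points up to a still smaller multiple of $n$, which leaves boundedly many cases. By isometry invariance there is $w\in[n,9n]$ such that, with probability at least $c_1$, a vacant path in $[0,w]\times[-10n,10n]$ joins the gates $\{0,w\}\times[-h/4,h/4]$.

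\emph{Step 2: either a straight path or an arch.} Impose on this path first the restriction $y\le h$, and then also $y\ge-h$. If the probability is still at least $c_1/3$, we are done with $m=2h$. Otherwise one of the restrictions costs at least $c_1/3$. After a reflection if necessary, we obtain a wall with these gates, and with its floor at the bottom, such that with probability at least $c_1/3$ it is open and its \emph{lowest} crossing $\Gamma$ rises above height $h$.

On this event, follow $\Gamma$ from a highest point until it has descended by $\eta$, and call this arc $\gamma$. If $\gamma$ has width at most $\eta/80$, it crosses lengthwise one of boundedly many $(\eta/2)\times(\eta/40)$ rectangles. If that has probability at least $c_1/6$, we are done again.

So we may assume that, for some fixed $y_0\ge h$, the following event $G$ has probability at least $c_2$: the highest point of $\Gamma$ has height in $[y_0,y_0+\eta)$, and $\gamma$ has width more than $\eta/80$. Cut the wall off at height $y_0+\eta$ and call the result $Q$. On $G$ this does not change $\Gamma$, and $\gamma$ lies in the band $|y-y_0|\le\eta$.

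\emph{Step 3: a chain of arches.} For numbers $x_i$, put
\[
T_i=[x_i-5n,x_i+5n]\times[-i\ell,-i\ell+3\ell/2].
\]
We claim that for each fixed $j$ there are $x_1,\dots,x_j$, with $|x_{i+1}-x_i|\le20n$, such that the set
\[
D=\{z:\dist(z,T_1\cup\dots\cup T_j)\le j\sqrt n\}\cap\{-j\ell\le y\le0\}
\]
contains, with probability at least $c(j)>0$, a vacant path from height $0$ to height $-j\ell$. For $j=1$ a part of $\Gamma$ will do.

Assume the claim for $j$. Translate $D$ so that its bottom line is $y=y_0-\eta$ and $x_j=0$. The band has height $\ell/2$, so the part of $D$ in the band lies in $|x|\le6n$. Consider the group generated by the reflections in the lines $x\in(\eta/160)\Z$. On $G$, the arc $\gamma$ crosses the strip between two consecutive lines. Its images under the group therefore contain a curve in the band that is unbounded in both directions. Every path down through $D$ meets this curve. So it meets one of boundedly many images of $\gamma$.

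Take the path in $D$ from an independent copy of $\G$. By pigeonhole and invariance, there is one group element $\phi$ such that, with probability at least $c\,c_2\,c(j)$, the event $G$ occurs and the copy has a vacant path in $\phi D$ from the top line to $\Gamma$.

Now use the scheme with wall $Q$ and connector $\phi D$, whose other end is assigned the part of $\phi D$ on its top line. The connector is at least $5h/8$ above the rim, and its top line is at least $2\eta$ above $Q$. By Theorem \ref{glue}, with probability bounded below, a vacant path in $(\phi D)^+\cup Q$ joins the top line to a gate. The gates are more than $\ell$ below the bottom line of $\phi D$. Undoing the isometries, and choosing $T_{j+1}$ to cover the relevant part of $Q$, we get the claim for $j+1$.

\emph{Step 4: a nearly straight part of the chain.} The set $D$ lies within horizontal distance $Cn$ of a graph $x=\psi(y)$, where $\psi$ is $C$-Lipschitz and $C$ does not depend on $j$. Fix a small $\kappa>0$ and an integer $L\ge C/\kappa$. Let $\psi_t$ be the piecewise linear interpolation of $\psi$ with mesh $j\ell L^{-t}$. The differences $\psi'_{t+1}-\psi_t'$ are orthogonal. So for some $t\le C^2/\kappa^2$, this difference has mean square at most $\kappa^2$ on some interval $\Lambda$ of the coarser mesh.

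On $\Lambda$, the function $\psi$ is within $3\kappa|\Lambda|$ of an affine function. If $j$ is a large enough constant, then $\kappa|\Lambda|\ge Cn$. Our path thus crosses a parallelogram of height $|\Lambda|$ and horizontal width $8\kappa|\Lambda|$. For small $\kappa$, it crosses lengthwise a rectangle of length $|\Lambda|/2$ and width $|\Lambda|/40$.
\end{proof}

\subsection{Circuits and arbitrary rectangles}

\begin{proposition}\label{circuits}
Suppose that $v(n)\ge\delta$ for all large $n$. Then there are $L,c>0$ such that, for all large $n$, the annulus $S_{Ln}\setminus S_n$ contains a vacant circuit around $S_n$ with probability at least $c$. Also, for every $\rho$, the probability of a left-right vacant crossing of $[0,\rho n]\times[0,n]$ stays bounded away from $0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Take $m$ from Proposition \ref{long}. Let $Q_1=[0,20m]\times[-m,m]$, with floor $0$ and gates $\{0,20m\}\times[0,m]$. Let $Q_2$ be its mirror image in the line $y=10m$. Join these two walls by the connectors
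\[
D_1=[2m,3m]\times[0,20m],\qquad D_2=[17m,18m]\times[0,20m].
\]
Each wall is open with probability at least $c$. Each connector has a lengthwise vacant crossing with probability at least $c$, and such a crossing joins the two bases. By the asymptotic independence noted in Section \ref{model}, Theorem \ref{glue} applies with $c_0=c^4/2$.

So, with probability bounded below, there are connected vacant sets $X_k\subset\tD_k$, $k=1,2$, each meeting all four gates. Inside $[0,20m]\times[-m,2m]$, the set $X_1$ joins the left part of the top side to the right gate, and $X_2$ joins the right part of the top side to the left gate. Hence they meet there. They also meet near $Q_2$. Going from one meeting point to the other in $X_1$, and returning in $X_2$, gives a closed vacant curve that winds around $[4m,16m]\times[2m,18m]$. This proves the first statement.

For the second, place a bounded number of walls, alternately copies of $Q_1$ and $Q_2$, each shifted $15m$ to the right of the previous one. Join each wall to the next by the corresponding shift of $D_2$. Theorem \ref{glue} applies as before, and consecutive sets $X_k$ meet by the same argument. This gives a vacant path of horizontal extent any fixed multiple of $m$, inside a strip of height $24m$. Start from a scale that is a small constant times $n$, so that $24m\le n$.
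\end{proof}

\section{The critical radius}\label{crit}

We return to disks of radius $r$ and intensity $1/\pi$. Let $v_r(n)$ and $u_r(n)$ be the probabilities that $S_n$ is joined to $\partial S_{3n}$ by a vacant path and by an occupied path, respectively. By general position, both are continuous in $r$.

\subsection{A finite size criterion}

\begin{proposition}\label{finite}
There is an absolute constant $\delta>0$ with the following properties for $n\ge r$. If $v_r(n)<\delta$, then vacant connection probabilities decay exponentially and $\theta(r)>0$. If $u_r(n)<\delta$, then $\theta(r)=0$. Consequently $v_{r_c}(n)\ge\delta$ and $u_{r_c}(n)\ge\delta$ for all $n\ge2r_c$.
\end{proposition}

\begin{proof}
Suppose that $v_r(n)<\delta$. Call $z\in2n\Z^2$ bad if a vacant path joins $z+S_n$ to $z+\partial S_{3n}$. A long vacant path yields a self-avoiding path of bad sites of proportional length, with diagonal steps allowed. A fixed fraction of these sites have badness determined by disjoint sets. Badness is a decreasing event. By negative association, the probability of a bad path of length $k$ from a given site is therefore at most $8^k\delta^{ck}$. For small $\delta$ this gives exponential decay.

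By Borel--Cantelli, a.s.\ some square $S_N$ is not surrounded by any vacant circuit. So there is an unbounded occupied component. The same path count applies to occupied paths when $u_r(n)<\delta$. The last statement follows from continuity in $r$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{rsw}}

Suppose that $v_r(n)\ge\delta$ for all large $n$. Between $S_1$ and $\partial S_N$ we can fit at least $c\log N-C$ annuli from Proposition \ref{circuits}, at mutual distances greater than $2r$. The absence of a vacant circuit is an increasing event. By negative association, there is $a>0$ such that for each fixed $k$,
\begin{equation}\label{arm}
\P[\text{an occupied path joins }S_k\text{ to }\partial S_N]\le C_kN^{-a}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{finite}, the bound \eqref{arm} holds at $r_c$. This gives the upper bound and the absence of an infinite cluster. For the lower bound, cover $\partial S_n$ by $Cn$ translates of $S_1$ and use $u_{r_c}(n)\ge\delta$.

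Let $r_c<r<r_c+1$. The two-point intensity of $\G$ is bounded. So the probability that two points in $S_{2N}$ have their distance in $[2r_c,2r)$ is at most $CN^2(r-r_c)$. If there is no such pair, then the same disks centred in $S_{2N}$ overlap at the two radii. Hence
\[
\theta(r)\le CN^{-a}+CN^2(r-r_c),
\]
and optimizing over $N$ gives the stated bound.

The function $\theta$ is nondecreasing and is a decreasing limit of continuous functions, so it is right continuous. It vanishes on $(0,r_c]$. For left continuity at $r>r_c$ we use the argument of van den Berg and Keane \cite{BK}. Fix $r'\in(r_c,r)$. By the uniqueness theorem of \cite{GKP}, the infinite cluster at radius $r$ contains the one at radius $r'$. If the origin lies in the former, it is joined to the latter by a finite chain of open disks. Such a chain survives a small decrease of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rsw}]
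For $r\le r_c$ and large $n$ we have $v_r(n)\ge v_{r_c}(n)\ge\delta$, so Proposition \ref{circuits} gives the lower bound in (i). Since $u_{r_c}(n)\ge\delta$, a $6n\times2n$ rectangle has an occupied crossing in the short direction with probability at least $\delta/4$. Such a crossing blocks every lengthwise vacant crossing, which gives the upper bound in (i).

If $r>r_c$, then \eqref{arm} fails. So $v_r(n)<\delta$ for some $n\ge r$, and Proposition \ref{finite} gives (ii).
\end{proof}

\begin{thebibliography}{HKPV}
\bibitem[Al]{Al} K. S. Alexander, The RSW theorem for continuum percolation and the CLT for Euclidean minimal spanning trees, \emph{Ann. Appl. Probab.} 6 (1996).
\bibitem[ATT]{ATT} D. Ahlberg, V. Tassion, A. Teixeira, Sharpness of the phase transition for continuum percolation in $\mathbb R^2$, \emph{Probab. Theory Related Fields} 172 (2018).
\bibitem[Ba]{Ba} R. Baldasso, No infinite clusters at criticality for two-dimensional dependent percolation under abstract hypotheses, arXiv:2607.13308.
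\bibitem[BK]{BK} J. van den Berg, M. Keane, On the continuity of the percolation probability function, \emph{Contemp. Math.} 26 (1984).
\bibitem[BY]{BY} B. B{\l}aszczyszyn, D. Yogeshwaran, Clustering and percolation of point processes, \emph{Electron. J. Probab.} 18 (2013).
\bibitem[CLL]{CLL} J. Chen, Y. Liu, S. Lu, An improved parameterized algorithm for the minimum node multiway cut problem, \emph{Algorithmica} 55 (2009).
\bibitem[Cy]{Cy} M. Cygan et al., \emph{Parameterized Algorithms}, Springer, 2015.
\bibitem[DST]{DST} H. Duminil-Copin, V. Sidoravicius, V. Tassion, Absence of infinite cluster for critical Bernoulli percolation on slabs, \emph{Comm. Pure Appl. Math.} 69 (2016).
\bibitem[Gh]{Gh} S. Ghosh, Determinantal processes and completeness of random exponentials: the critical case, \emph{Probab. Theory Related Fields} 163 (2015).
\bibitem[GKP]{GKP} S. Ghosh, M. Krishnapur, Y. Peres, Continuum percolation for Gaussian zeroes and Ginibre eigenvalues, \emph{Ann. Probab.} 44 (2016); arXiv:1211.2514.
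\bibitem[Go]{Go} A. Goldman, The Palm measure and the Voronoi tessellation for the Ginibre process, \emph{Ann. Appl. Probab.} 20 (2010).
\bibitem[GP]{GP} S. Ghosh, Y. Peres, Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues, \emph{Duke Math. J.} 166 (2017).
\bibitem[HKPV]{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, AMS, 2009.
\bibitem[KT]{KT} L. K\"ohler-Schindler, V. Tassion, Crossing probabilities for planar percolation, \emph{Duke Math. J.} 172 (2023).
\bibitem[LRY]{LRY} E. H. Lieb, N. Rougerie, J. Yngvason, Local incompressibility estimates for the Laughlin phase, \emph{Comm. Math. Phys.} 365 (2019).
\bibitem[Ly]{Ly} R. Lyons, Determinantal probability: basic properties and conjectures, \emph{Proc. ICM 2014}, Vol. IV.
\bibitem[Ma]{Ma} D. Marx, Parameterized graph separation problems, \emph{Theoret. Comput. Sci.} 351 (2006).
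\bibitem[MRV]{MRV} S. Muirhead, A. Rivera, H. Vanneuville, with an appendix by L. K\"ohler-Schindler, The phase transition for planar Gaussian percolation models without FKG, arXiv:2010.11770.
\bibitem[Ro]{Ro} R. Roy, The Russo--Seymour--Welsh theorem and the equality of critical densities and the ``dual'' critical densities for continuum percolation on $\mathbb R^2$, \emph{Ann. Probab.} 18 (1990).
\bibitem[Ru]{Ru} L. Russo, A note on percolation, \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978).
\bibitem[SW]{SW} P. D. Seymour, D. J. A. Welsh, Percolation probabilities on the square lattice, \emph{Ann. Discrete Math.} 3 (1978).
\end{thebibliography}

\end{document}
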